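\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\CC{\mathbb C}
\newcommand\Qb{\overline{\mathbb Q}_p}
\newcommand\OO{\mathcal O}
\newcommand\Fl{\mathrm{Fl}}
\newcommand\Ig{\mathrm{Ig}}
\newcommand\Iw{\mathrm{Iw}}
\newcommand\an{\mathrm{an}}
\newcommand\ord{\mathrm{ord}}
\newcommand\LT{\mathrm{LT}}
\newcommand\pr{\mathrm{pr}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
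\numberwithin{equation}{section}

\begin{document}

\title{Families of Picard modular forms from the Igusa tower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Eigenvarieties, Picard modular surfaces, Igusa tower, overconvergent modular forms}

\begin{abstract}
We give a short proof of Hernandez's theorem that, at an inert prime, the cuspidal overconvergent locally analytic Picard eigenforms of finite slope are parametrised by a three-dimensional eigenvariety in which classical points are dense. Every calculation with $p$-divisible groups takes place on the $\mu$-ordinary locus, and overconvergence follows by compactness. The proof uses no canonical filtration, no Hodge--Tate map and no classicality theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Hida and Coleman, $p$-adic families of eigenforms have been produced from Banach modules over a weight space that carry a compact Hecke operator. Andreatta, Iovita and Pilloni \cite{AIP} obtained such modules for Siegel forms by interpolating automorphic sheaves near the ordinary locus, and Brasca \cite{Bra} treated PEL varieties whose ordinary locus is dense. The Picard surface of an imaginary quadratic field $E$ has no ordinary point at an inert prime. Hernandez constructed the eigenvariety in that case, and our purpose is to give a simpler proof of his result \cite[Theorem 1.1]{He1}.

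Let $G=GU(2,1)$, and let $\mathcal W$ be the space of $p$-adic characters of $\OO^\times\times\OO^1$, where $\OO=\OO_{E_p}$ and $\OO^1$ is the group of elements of norm one. Fix an isomorphism $\CC\simeq\Qb$.

\begin{theorem}[Hernandez]\label{main}
Let $p\neq2$ be inert in $E$. Let $K_J\subset G(\mathbb A_f^p)$ be a compact open subgroup, $J$ a finite-dimensional complex representation of $K_J$, and $K\subset\Ker J$ a neat open subgroup. Let $N$ be the set of primes at which $K$ is neither hyperspecial nor very special, let $I_p$ be an Iwahori subgroup at $p$, and put $\mathcal H=\mathcal H^{Np}\otimes\ZZ[U_p,S_p]$. There are a rigid space $\mathcal E$, a locally finite morphism $\kappa:\mathcal E\to\mathcal W$ and a homomorphism $\mathcal H\to\OO(\mathcal E)$ with the following properties.
\begin{enumerate}
\item $\mathcal E$ and $\mathcal W$ are equidimensional of dimension $3$, and $\ZZ^3$ is Zariski dense in $\mathcal W$.
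\item The map $\mathcal E(\Qb)\to\Hom(\mathcal H,\Qb)\times\mathcal W(\Qb)$ is injective. The fibre over any weight consists exactly of the eigensystems of finite $U_p$-slope occurring in the cuspidal, overconvergent, locally analytic Picard modular forms of that weight and of type $(K_J,J)$.
\item There is a Zariski dense subset $\mathcal Z\subset\mathcal E$ with $\kappa(\mathcal Z)\subset\ZZ^3$ such that each $z\in\mathcal Z$ is the eigensystem of a classical cusp form of weight $\kappa(z)$, type $(K_JI_p,J)$ and finite slope.
\end{enumerate}
\end{theorem}

The proof in \cite{He1} rests on the canonical filtration of \cite{He2} and its Hodge--Tate estimates. It then uses the formal Banach sheaves of \cite{AIP}, boundary charts in level $p^n$, and Bijakowski's classicality theorem \cite{Bij}. The later construction \cite{He3} replaces the canonical filtration by degree functions on normalised integral models of higher level. Boxer and Pilloni \cite{BP} use the Hodge--Tate period map. These two works apply to far more general Shimura varieties.

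We use none of these tools. Our inputs are the compactifications of the Picard surface, its Igusa tower, and the spectral theory of compact operators. The argument has three steps.
\begin{enumerate}
\item The Igusa tower defines a compact set of frames of the Hodge bundle. By compactness it spreads out to a torsor under a small analytic group, which gives line bundles of arbitrary weight (Section \ref{s:sheaves}).
\item On suitable neighbourhoods, the \v Cech complex of such a line bundle is a small perturbation of a sum of \v Cech complexes of scalar cusp forms. This gives projectivity, and base change at every weight (Section \ref{s:eigen}).
\item An overconvergent form of integral weight can be approximated by classical forms divided by powers of a lift of the Hasse invariant. Slope projectors vary analytically and preserve classical forms, so in many nearby weights all forms of bounded slope are classical (Section \ref{s:class}).
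\end{enumerate}
The spaces of forms are those of \cite{He1}. This is checked in Appendix \ref{app}, which plays no part in the construction. One normalisation of the Hecke operators is made explicit in Remark \ref{norm}. We do not obtain an explicit radius of overconvergence or an explicit classicality bound, neither of which is part of Theorem \ref{main}. Nor do we revisit the application to the Bloch--Kato conjecture given in \cite{He1}.

Several ideas are borrowed. Defining weights through torsors of frames is due to Pilloni \cite{Pil} and to \cite{AIP}. Taking all neighbourhoods of the Igusa tower at once is how nearly overconvergent forms are defined, in the ordinary case, in \cite{GPR} and \cite{GHH}. Kisin and Lai \cite{KL} proved overconvergence and compactness of $U_p$ by general rigid geometry, for one-parameter families of Hilbert forms; see also \cite{MT}. The second step combines Katz's expansions \cite{Kat} with a version, in terms of norms, of the d\'evissage modulo $p$ of \cite{AIP}. The third uses Coleman's multiplication by powers of a form congruent to $1$ \cite{Col}, and adapts an approximation argument that goes back to Hida (see \cite{Hid}) and, in finite slope, to \cite{KL}. What we add is that these soft methods reach the whole three-dimensional weight space, and all its fibres, when the ordinary locus is empty.

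\subsection*{Conventions}
Put $F=E_p$, $q=p^2$ and $|p|=1/p$. Analytic spaces are Berkovich spaces over $F$, and a \emph{compact domain} is a finite union of strictly affinoid domains. The words ``by compactness'' refer to the following fact: if a filtered decreasing family of compact sets has its intersection inside an open set, then so is one of its members. We use freely that smooth morphisms are open and have sections \'etale locally on their image, that line bundles satisfy \'etale descent \cite{Ber}, and that in a compact domain of a smooth variety the $\Qb$-points outside a given divisor are dense.

\section{Shimura datum}

\subsection{The Picard surface}
Replacing $K$ by the intersection of its $K_J$-conjugates changes neither $N$ nor the forms of type $(K_J,J)$. We may therefore assume that $K$ is normal in $K_J$.

Let $X/\OO$ be the toroidal compactification of the Picard surface of level $KG(\ZZ_p)$, let $D$ be its boundary, and let $A$ be the semi-abelian scheme over $X$. The moduli problem gives a polarisation up to a positive element of $\ZZ_{(p)}^\times$. We always take the multiple for which the similitude factor of the level structure is a unit. The action of $\OO_E$ gives a decomposition $\omega_A=P\oplus L$. Here $L$ has rank $1$ and $\OO_E$ acts on it through the structure map, while $P$ has rank $2$ and carries the conjugate action. We use the following standard facts (\cite{Lar}, \cite[Chapters 6, 7]{Lan}, \cite{Har}; see also \cite[\S1]{dSG}).

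\begin{itemize}
\item[(G1)] $X$ and $D$ are smooth and projective over $\OO$, and $D$ meets every connected component of $X$. The geometric fibres of $D$ are disjoint unions of elliptic curves. On each of these curves, $\OO_X(-D)$ has positive degree and $A$ is an extension of a constant elliptic curve by a constant torus.
\item[(G2)] The map $\eta:X\to X^*$ to the minimal compactification satisfies $\eta_*\OO_X=\OO_{X^*}$. It contracts $D$ to a finite $\OO$-scheme and is an isomorphism elsewhere. A power of $\det\omega_A$ descends to an ample line bundle on the projective $\OO$-scheme $X^*$.
\item[(G3)] Over $F$, the surface of any neat level has a unique smooth toroidal compactification. Changes of level and Hecke correspondences extend to finite flat maps, under which the preimage of the boundary is the boundary. The isomorphisms that their universal isogenies induce on $P$ and $L$ extend as well.
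\end{itemize}

\begin{lemma}\label{geom}
We have $\det P\simeq L$. There is an integer $j_0$ such that $H^i(X,L^j(-D))=0$ for all $i>0$ and $j\geq j_0$. For sufficiently divisible $m>0$, every section of $L^m$ modulo $p$ lifts to $X$.
\end{lemma}

\begin{proof}
Over $\CC$ and away from $D$, the bundle $\det P\otimes L^{-1}$ is the determinant of one isotypic component of $H^1_{dR}(A)$. Elements of a neat arithmetic subgroup of $U(2,1)$ have determinant $1$, so this flat bundle is trivial. On $X_\CC$ it is therefore of the form $\OO(\sum n_iD_i)$, where the $D_i$ are the components of the boundary. By (G1) it has degree $0$ on $D_i$, and $D_i^2<0$, so all $n_i$ vanish. Since $X$ is smooth and proper over $\OO$, the map $\Pic X\to\Pic X_\CC$ is injective. Hence $\det P\simeq L$, and a power of $L$ descends to an ample bundle on $X^*$.

For $n\geq1$ and any $j$, the bundle $L^j(-nD)|_D$ has positive degree on curves of genus one, so it has no higher cohomology. The theorem on formal functions gives $R^i\eta_*(L^j(-D))=0$ for $i>0$. Serre vanishing on $X^*$ now gives $j_0$. Finally, for sufficiently divisible $m$ the bundle $L^m|_D$ is trivial. Then $H^1(X,L^m)$ injects into the torsion-free module $H^1(D,\OO_D)$, which proves the last claim.
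\end{proof}

\subsection{Frames and classical forms}
Let $X_\Iw/F$ be the compactified surface of level $KI_p$. Its open part classifies in addition an isotropic $\OO/p$-line in $A[p]$, which we call the Iwahori line. We write $D$ for its reduced boundary too. For $k=(k_1,k_2,k_3)\in\ZZ^3$ with $k_1\geq k_2$, put
\[
\omega^k=\Sym^{k_1-k_2}P\otimes(\det P)^{k_2}\otimes L^{k_3},\qquad S_k=H^0(X_\Iw,\omega^k(-D)).
\]

Over either surface, let $\Fl$ be the bundle of lines in $P$. A \emph{frame} is a triple $e=(e_1,e_2,e_3)$ of nonzero vectors $e_1\in P$, $e_2\in P/\langle e_1\rangle$, $e_3\in L$. Frames form a torsor $\mathcal T\to\Fl$ under $T=\mathbb G_m^3$. A local basis $(v_1,v_2;v_3)$ of $P\oplus L$ gives coordinates $(z,y)\in\mathbb A^1\times T$ on an open subset of $\mathcal T$, by
\[
e_1=y_1(v_1+zv_2),\qquad e_2=y_2v_2,\qquad e_3=y_3v_3 .
\]
We regard $k\in\ZZ^3$ as the character $k(y)=y_1^{k_2}y_2^{k_1}y_3^{k_3}$ of $T$. Projecting $P$ onto $P/\langle e_1\rangle$ identifies sections of $\omega^k$ with functions $f$ on $\mathcal T$ such that $f(eg)=k(g)^{-1}f(e)$ for $g\in T$. In coordinates, these are the functions $k(y)^{-1}Q(z)$ with $Q$ a polynomial of degree at most $k_1-k_2$.

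\section{Weight space}\label{s:weight}

Embed $\Gamma=\OO^\times\times\OO^1$ in $T(\OO)$ by $(\alpha,\beta)\mapsto(\bar\beta,\bar\alpha,\alpha)$. The three functions $\log y_i$ form a basis of $\Hom_{cont}(\Gamma,F)$, so restriction to $\Gamma$ embeds $\ZZ^3$ in $\mathcal W$. The weights near $k\in\ZZ^3$ are the characters $k\cdot\exp(\sum s_i\log y_i)$ with $s$ small, and they include $k+(q-1)p^n\ZZ^3$ for large $n$. Hence $\ZZ^3$ is Zariski dense in every polydisc of $\mathcal W$ that it meets. This remains true if we impose a lower bound on $k_1-k_2$.

We have $\Gamma\simeq\mu_{q-1}\times\mu_{p+1}\times\ZZ_p^3$, and every character of the torsion subgroup comes from $\ZZ^3$. So $\mathcal W$ is a finite union of three-dimensional open polydiscs, and each of them is exhausted by \emph{standard polydiscs} $\Omega=k\Omega^0$. Here $k\in\ZZ^3$, and $\Omega^0$ is a closed polydisc about the trivial character, of radius $\theta\in p^\QQ$ with $|p|\leq\theta<1$.

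Write the universal character of $\Omega$ as $\kappa=k\kappa^0$. Near the identity of $\Gamma$ we have $\kappa^0=\exp(\sum s_i\log y_i)$ with $s_i\in\OO(\Omega)$. For large $n$, this formula extends $\kappa^0$ and $\kappa$ to analytic characters of the open subgroup
\[
\Gamma_n=\Gamma\cdot\{y:|y_i-1|<|p|^n\text{ for all }i\}\subset T^\an ,
\]
in such a way that
\begin{equation}\label{small}
|\kappa^0-1|\leq\theta\quad\text{on }\Gamma_n\times\Omega .
\end{equation}

\section{The Hasse invariant and the Igusa frames}

\subsection{The Igusa tower}
Modulo $p$, Verschiebung gives maps $L\to P^{(p)}$ and $P\to L^p$. Their composite $L\to L^q$ is the Hasse invariant $h$, a section of $L^{q-1}$. It is nonzero exactly where the formal group $\widehat A$ has a nontrivial multiplicative part. This defines the open subscheme $\mathfrak X^\ord$ of the $p$-adic completion $\mathfrak X$ of $X$, called the $\mu$-ordinary locus. It contains the boundary, so it is dense by (G1). Let $X(1)$ be its generic fibre. We recall the Igusa tower (\cite[\S\S2, 5]{dSG}, \cite{EM}, \cite[\S2]{BR}).

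\begin{itemize}
\item[(G4)] Over $\mathfrak X^\ord$ there is an exact sequence $0\to A^\mu\to\widehat A\to A^{ss}\to0$ of $p$-divisible $\OO$-modules, whose outer terms have height $2$. The group $A^\mu$ is multiplicative, and $A^{ss}$ is one-dimensional and inherits a principal polarisation. Fix a principally polarised Lubin--Tate group $\LT$ over $\OO$ of the same type as $A^{ss}$. The pairs formed by an $\OO$-linear isomorphism $\mu_{p^\infty}\otimes\OO\simeq A^\mu$ and a polarised $\OO$-linear isomorphism $\LT\simeq A^{ss}$ form a pro-finite \'etale $\Gamma$-torsor over $\mathfrak X^\ord$.
\end{itemize}
The reason for the part concerning $A^{ss}$ applies along the boundary as well. Modulo $p$, the kernel of the $q$-Frobenius of $A^{ss}$ is $A^{ss}[p]$, so $A^{ss}$ is pro-\'etale locally constant \cite[\S1]{OZ}. Isomorphisms of Lubin--Tate $\OO$-modules lift uniquely, and two polarisations of $\LT$ differ by an element of $\ZZ_p^\times$, which is a norm from $\OO^\times$.

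Put $P_0=\omega_{A^{ss}}\subset P$, so that $\omega_{A^\mu}=P/P_0\oplus L$. Fix generators of $\omega_\LT$ and of the two components of $\omega_{\mu_{p^\infty}\otimes\OO}$. A point of the Igusa tower carries them to generators of $P_0$, $P/P_0$ and $L$. We call the result an \emph{Igusa frame}. The Igusa frames at a geometric point of $X(1)$ form one orbit of $\Gamma\subset T$. An \emph{adapted basis} is an integral basis $(v_1,v_2;v_3)$ lifting an Igusa frame.

\begin{definition}
Let $w\geq1$ be an integer. Above $X(1)$, in the coordinates of an adapted basis, define
\[
Z_w=\{|z|\leq|p|^w\}\subset\Fl^\an,\qquad
\Ig_w=\{|z|\leq|p|^w,\ y\in\Gamma\bmod p^w\}\subset\mathcal T^\an .
\]
Put $Z=\bigcap_wZ_w$ and $\Ig=\bigcap_w\Ig_w$.
\end{definition}

The sets $Z_w$ and $\Ig_w$ do not depend on the adapted basis. They are compact domains, because an Igusa frame modulo $p^w$ is defined on a finite \'etale cover of $\mathfrak X^\ord$. The compact set $Z$ is the image of the section $P_0$, and $\Ig$ is the set of Igusa frames.

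\subsection{Strict neighbourhoods}
By Lemma \ref{geom} we can choose a multiple $m\geq2p$ of $(q-1)^2$ such that $L^m$ descends to a very ample bundle on $X^*$ and $h^{m/(q-1)}$ lifts to a section $a\in H^0(X,L^m)$. The value of $h$ on an Igusa frame is computed on $\mu_{p^\infty}\otimes\OO$, so it is a constant in $\mathbb F_q^\times$. As a function on frames, $a$ therefore satisfies
\begin{equation}\label{aone}
|a-1|\leq|p|\quad\text{on }\Ig .
\end{equation}
Let $f_i$ be the quotients by $a$ of a finite set of generators of $H^0(X,L^m)$. Using the integral norm on $L$, put
\[
r=|a|^{-1}=\max_i(1,|f_i|),\qquad X(\rho)=\{r\leq\rho\}\subset X_F^\an\qquad(\rho\in p^\QQ,\ 1\leq\rho<p).
\]
The phrase ``$\rho$ close to $1$'' will always include the condition $\rho>1$. The domain $X(\rho)$ is the preimage of the affinoid $\{|f_i|\leq\rho\}$ in the affine variety $X_F^*[1/a]$, whose ring is generated by the $f_i$. By GAGA for $\eta$,
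\begin{equation}\label{dense}
\bigcup_{n\geq0}a^{-n}H^0(X_F,\omega^k\otimes L^{mn}(-D))\quad\text{is dense in}\quad H^0(X(\rho),\omega^k(-D)).
\end{equation}

\begin{lemma}\label{section}
For $\rho$ close to $1$, the section of $X_\Iw\to X_F$ defined over $X(1)\setminus D$ by $A^\mu[p]$ extends to an isomorphism of $X(\rho)$ onto an open and closed subset of its preimage.
\end{lemma}

\begin{proof}
Away from $D$ the map is finite \'etale, so the image of the section is cut out by an idempotent. Since $X_\Iw$ is normal, this idempotent extends across the boundary. It splits the preimage of $X(1)$ into two disjoint compact sets. These have disjoint open neighbourhoods, which by compactness cover the preimage of $X(\rho)$ for $\rho$ close to $1$. The piece containing the section is finite flat over $X(\rho)$. Its degree is locally constant and equals $1$ on $X(1)$, so it equals $1$ everywhere after decreasing $\rho$.
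\end{proof}

From now on we also regard $X(\rho)$ as a subset of $X_\Iw^\an$. It is a neighbourhood of $X(1)$ there too.

\section{Construction of torsors and overconvergent sheaves}\label{s:sheaves}

\begin{lemma}\label{torsor}
For every $n$ there is an open neighbourhood $\mathcal N$ of $\Ig$ in $\mathcal T^\an$ which is an \'etale $\Gamma_n$-torsor over an open neighbourhood $B$ of $Z$ in $\Fl^\an$.
\end{lemma}

\begin{proof}
For a compact neighbourhood $\Xi$ of $\Ig$, consider the compact set of points of $(\mathcal T\times_\Fl\mathcal T)^\an$ with both projections in $\Xi$. The quotient map $(e,e')\mapsto e'/e\in T^\an$ sends the intersection of these sets into $\Gamma$. By compactness, it sends one of them into $\Gamma_n$. For the corresponding $\Xi$, put $\mathcal N=\mathrm{int}(\Xi)\cdot\Gamma_n$. This set is open and stable under $\Gamma_n$, and any two of its points in the same fibre differ by an element of $\Gamma_n$. The map $\mathcal N\to\Fl^\an$ is smooth, so its image $B$ is open and it has sections \'etale locally on $B$.
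\end{proof}

We will use the following consequence of openness several times.
\begin{itemize}
\item[$(*)$] Two open $\Gamma_n$-subtorsors of a $T$-torsor coincide above the image of their intersection, and this image is open.
\end{itemize}

Let $\Omega'$ be an affinoid, over $F$ or a complete extension of $F$, with a map to a standard polydisc. Let $\kappa$ be its character, and take $n$ as in Section \ref{s:weight}. The functions $f$ on $\mathcal N\times\Omega'$ with $f(eg)=\kappa(g)^{-1}f(e)$ for $g\in\Gamma_n$ form a sheaf $\mathcal L^\kappa$ on $B\times\Omega'$. By \'etale descent it is a line bundle, and its formation commutes with base change. By $(*)$, its germ along $Z$ depends neither on $\mathcal N$ nor on $n$.

\begin{definition}\label{defS}
The module of cuspidal, overconvergent, locally analytic Picard modular forms over $\Omega'$ is
\[
S^\dagger(\Omega')=\varinjlim_{B'}H^0(B'\times\Omega',\mathcal L^\kappa(-D)),
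\]
where $B'\subset B$ runs through the open neighbourhoods of $Z$. When $\Omega'$ is a single weight $\kappa$, we write $S^\dagger(\kappa)$.
\end{definition}

Sections of $\omega^k(-D)$ over $X(\rho)$, for $\rho>1$, define elements of $S^\dagger(k)$. In particular we have a map $S_k\to S^\dagger(k)$. It is injective, because $X_\Iw$ and $X_F$ have the same connected components by strong approximation, and $X(1)$ meets all of them.

\section{Hecke operators}

A Hecke correspondence $\pr_1,\pr_2:C\rightrightarrows X_\Iw$ parametrises quasi-isogenies $\pi:A_x\to A_{x'}$ that multiply the polarisation by a fixed $c\in\QQ_{>0}$. We need two kinds, and in both $\pi$ carries the Iwahori line of $x$ onto that of $x'$.
\begin{itemize}
\item The \emph{tame} correspondences come from $G(\mathbb A_f^p)$, and $\pi$ and $c$ are prime to $p$. They give $\mathcal H^{Np}$, the action of $K_J$, and the automorphism $S_p=\langle p\rangle$ which multiplies the level structure by $p$.
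\item For $U_p$, the kernel of $\pi$ is a maximal isotropic $\OO$-submodule of $A_x[p^2]$ whose $p$-torsion is complementary to the Iwahori line. Here $c=p^2$.
\end{itemize}
For each prime $\ell\neq p$ choose $u(\ell)\in\OO^\times$ of norm $\ell$. Put $u(p^2)=p$, and extend $u$ multiplicatively. We lift the correspondence to $\Fl$ and $\mathcal T$ by
\[
\pi_\flat(e_1,e_2,e_3)=\bigl(u(c)(\pi^*)^{-1}e_1,\ (\pi^*)^{-1}e_2,\ (\pi^*)^{-1}e_3\bigr).
\]
The Hecke operator sends a function $f$ to $(x,e)\mapsto\sum_{x'}f(x',\pi_\flat e)$, where the sum is the trace along $\pr_1$. For $U_p$ we multiply by $p^{-3}$. These operators preserve vanishing along $D$, by (G3). They satisfy the relations of the Hecke algebra, because $u$ is multiplicative and translations by $T$ commute with transport of frames.

\begin{remark}\label{norm}
In weight $k$, the factor $u(c)$ multiplies the geometric operator by $u(c)^{-k_2}$. Our $U_p$ and $S_p$ are thus those of \cite[\S8.2]{He1}. For tame operators the factor is not written in \cite{He1}, and it is $1$ on $U(2,1)$. For general $c$ such a factor has to be understood there as well, since otherwise $\pi$ does not preserve polarised trivialisations. Another choice of $u$ multiplies each double coset operator by a unit of $\OO(\mathcal W)$, and leads to the same space $\mathcal E$.
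\end{remark}

\begin{lemma}\label{formula}
Let $(x,x',\pi)$ be a $\Qb$-point of $C$ with $x\in X(1)\setminus D$. Then $x'\in X(1)$, and there are adapted bases at $x$ and $x'$ in which $\pi_\flat(z,y)=(u(c)z,y)$.
\end{lemma}

\begin{proof}
The map $\pi$ extends to the semi-abelian models, and induces an isogeny of formal groups that respects multiplicative parts. Its kernel meets the Iwahori line $A_x^\mu[p]$ trivially, so $A_x^\mu\to A_{x'}^\mu$ is an isomorphism. Hence $x'\in X(1)$. In polarised trivialisations, the map $A_x^{ss}\to A_{x'}^{ss}$ is an element of $\OO$ of norm $c$. Changing one trivialisation by an element of $\OO^1$, we can make it act on $P_0$ by $u(c)$. So there are adapted bases $v,v'$ with $\pi^*v_1'=u(c)v_1$, $\pi^*v_3'=v_3$ and $\pi^*v_2'\equiv v_2$ modulo $P_0$. We are free to take $v_2=\pi^*v_2'$, and the formula follows.
\end{proof}

By density of $\Qb$-points, each of our correspondences maps $\Ig_w$ into $\Ig_w$, hence $\Ig$ into $\Ig$ and $Z$ into $Z$. Writing $U_p(\Xi)=\pr_2\pr_1^{-1}(\Xi)$ for a subset $\Xi$, we also get
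\begin{equation}\label{contract}
U_p(Z_w)\subset Z_{w+1}.
\end{equation}
By $(*)$, the torsors $\pr_1^*\mathcal N$ and $\pr_2^*\mathcal N$ agree on a neighbourhood of $\pr_1^{-1}(Z)$. Since $\pr_1$ is finite, any such neighbourhood contains the preimage of a neighbourhood of $Z$. Therefore $\mathcal H$ and $K_J/K$ have commuting actions on $S^\dagger(\Omega')$, compatible with their actions on $S_k$. The forms of \emph{type} $(K_J,J)$ are the elements of $\Hom_{K_J}(J,S^\dagger(\Omega'))$, after a finite extension of scalars over which $J$ is defined.

\begin{lemma}\label{frob}
For $\rho$ close to $1$ we have $U_p(X(\rho))\subset X(\rho^{1/q})$.
\end{lemma}

\begin{proof}
The tube $]D[$ is open and contained in $X(1)$, which is stable under $U_p$. So it suffices to consider the compact domain $C(\rho)=\pr_1^{-1}(X(\rho)\setminus{]D[})$. We have $r\circ\langle p\rangle=r$ on $X(\rho)$, because $h$ does not depend on the level structure. By compactness, the functions
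\[
g_i=f_i(\langle p\rangle^2x)-f_i(x')^q
\]
are defined on $C(\rho)$ for $\rho$ close to $1$.

Take a $\Qb$-point of $C(1)$ and reduce it to $\overline{\mathbb F}_p$. The $p$-divisible groups become products of their parts of slopes $1$, $\frac12$ and $0$. By the proof of Lemma \ref{formula} and duality, the isogeny $p^2\pi^{-1}:A_{x'}\to A_x$ is, up to isomorphisms, $p^2$ on the multiplicative part, $p$ on the middle part and $1$ on the \'etale part. Its kernel is thus the kernel of the $q$-Frobenius. Hence the $q$-Frobenius sends the reduction of $x'$ to that of $\langle p\rangle^2x$. The $f_i$ are defined over $\OO$, so $|g_i|<1$ at our point.

By the maximum principle $|g_i|<1$ on $C(1)$, and by compactness on $C(\rho)$ for $\rho$ close to $1$. There we obtain $r(x)=r(x')^q$.
\end{proof}

\section{Constructing the eigenvariety}\label{s:eigen}

\subsection{A \v Cech estimate for scalar forms}
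Fix a finite affine cover $(\mathfrak X_i)$ of $\mathfrak X$ with generators $\ell_i$ of $L$ on $\mathfrak X_i$. For a set of indices $I$, let $\mathfrak X_I$ be the corresponding intersection, and let $X_I(\rho)$ be the affinoid $\{r\leq\rho\}$ in its generic fibre. Consider the Banach space of series
\[
\sum_{n\geq0}b_nY^n,\qquad b_n\in H^0(\mathfrak X_I,L^{j+mn}(-D))[1/p],\qquad|b_n|\rho^n\to0,
\]
with norm $\max|b_n|\rho^n$, where $|\cdot|$ is the $p$-adic norm. Its quotient by the multiples of $1-aY$ is $H^0(X_I(\rho),L^j(-D))$. We give the latter the quotient norm $\|\cdot\|_\rho$. The infimum defining it is attained, because $\rho\in p^\QQ$. We norm $\OO(X_I(\rho))$ in the same way. These norms are submultiplicative, dominate the supremum norm, and increase with $\rho$.

The special fibre is reduced and its $\mu$-ordinary locus is dense. So $|b|$ is the supremum of $b$ on $X_I(1)$, and $|ab|=|b|$. It follows that every function $f$ on $X_I(\rho_0)$, with $\rho_0>1$, satisfies
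\begin{equation}\label{limit}
\lim_{\rho\to1}\|f\|_\rho=\sup_{X_I(1)}|f| .
\end{equation}
Indeed, this holds for $f=b/a^n$, as $|b|\leq\|f\|_\rho\leq|b|\rho^n$, and such functions are dense. By the same density argument, \eqref{limit} holds for functions on the product of $X_I(\rho_0)$ with a closed polydisc, using Gauss norms in the additional variables.

\begin{lemma}\label{cech}
Given $j_1\in\ZZ$, there is $n_0\geq0$ with the following property. For all $j\geq j_1$ and $\rho>1$, every cocycle $\zeta$ of positive degree in the \v Cech complex of $L^j(-D)$ for the cover $(X_i(\rho))$ is the coboundary of a cochain of norm at most $\rho^{n_0}\|\zeta\|_\rho$.
\end{lemma}

\begin{proof}
Choose $n_0$ with $j_1+mn_0\geq j_0$. Let $(\widetilde C,\partial)$ be the \v Cech complex formed by the series $\sum_{n\geq n_0}b_nY^n$. Apply Lemma \ref{geom} and formal GAGA to each coefficient. They show that every cocycle of positive degree in $\widetilde C$ is the coboundary of a cochain of the same norm. It is therefore enough to lift $\zeta$ to a cocycle of $\widetilde C$ of norm at most $\rho^{n_0}\|\zeta\|_\rho$.

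Lift $\zeta$ to a cochain of series of the same norm, and multiply by $(aY)^{n_0}$. This gives a lift $\widetilde\zeta\in\widetilde C$ of the required norm, and $\partial\widetilde\zeta=(1-aY)\psi$ with $\psi\in\widetilde C$. Since $\rho>1$, multiplication by $1-aY$ multiplies all norms by exactly $\rho$. So $\psi$ is a cocycle, and $\psi=\partial\psi'$ with $\|\psi'\|\leq\rho^{-1}\|\widetilde\zeta\|$. Then $\widetilde\zeta-(1-aY)\psi'$ is the cocycle we need.
\end{proof}

\subsection{Local coordinates}
Fix a standard polydisc $\Omega=k\Omega^0$ of radius $\theta$, a number $\theta_1$ with $\theta<\theta_1<1$, and a torsor $\mathcal N\to B$ defining $\mathcal L^\kappa$. By compactness we can fix $w$ with $\Ig_w\subset\mathcal N$.

On $\mathfrak X^\ord$ modulo $p$, Verschiebung gives $P/P_0\simeq L^p$. Using $\det P\simeq L$ and multiplying by $a$, we get $P_0\simeq L^{m+1-p}$. On $\mathfrak X_i^\ord$ choose a basis $(v_1,v_2)$ of $P$, with $v_1\in P_0$, which corresponds to $(\ell_i^{m+1-p},\ell_i^p)$ under these isomorphisms. Approximate it modulo $p^{w+1}$ by sections on $\mathfrak X_i$ divided by a power of $a/\ell_i^m$, and add $v_3=\ell_i$. By compactness, the result is a basis over $X_i(\rho)$ for $\rho$ close to $1$. Let $(z_i,y^{(i)})$ be its coordinates, and put
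\[
t_i=p^{-w}z_i,\qquad V_i(\rho)=X_i(\rho)\times\{|t_i|\leq1\}\subset\Fl^\an,\qquad V(\rho)=\bigcup_iV_i(\rho).
\]
Then $V(1)=Z_w$, so $V(\rho)\subset B$ for $\rho$ close to $1$. For two indices $i,i'$ write $\xi=\ell_{i'}/\ell_i$. Finally put
\[
m'=m+1-2p>0,\qquad j_1=(m+1-p)k_2+pk_1+k_3 .
\]

\begin{lemma}\label{coord}
For $\rho$ close to $1$ there are generators $\eps_i$ of $\mathcal L^\kappa$ on $V_i(\rho)\times\Omega$ such that, on the part of $V_i(\rho)\times\Omega$ above $X_{\{i,i'\}}(\rho)$,
\[
\|t_{i'}-\xi^{m'}t_i\|_\rho\leq\theta_1,\qquad\|\eps_{i'}/\eps_i-\xi^{j_1}\|_\rho\leq\theta_1 .
\]
Above $X_{\{i,i'\}}(\rho)$, the conditions $|t_i|\leq1$ and $|t_{i'}|\leq1$ are equivalent, and so are $|t_i|<1$ and $|t_{i'}|<1$.
\end{lemma}

\begin{proof}
Write the basis of $P$ of index $i'$ as $(\alpha v_1+\gamma v_2,\ \beta v_1+\delta v_2)$ in terms of that of index $i$. Then
\[
z_i=\frac{\gamma+\delta z_{i'}}{\alpha+\beta z_{i'}},\qquad
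\frac{y^{(i)}}{y^{(i')}}=\Bigl(\alpha+\beta z_{i'},\ \frac{\alpha\delta-\beta\gamma}{\alpha+\beta z_{i'}},\ \xi\Bigr).
\]
On the $\mu$-ordinary locus the four coefficients are integral, $\gamma\equiv0$ modulo $p^{w+1}$, and $(\alpha,\delta)\equiv(\xi^{m+1-p},\xi^p)$ modulo $p$. On $Z_w$ we therefore have
\begin{equation}\label{cong}
t_{i'}\equiv\xi^{m'}t_i,\qquad k(y^{(i)}/y^{(i')})\equiv\xi^{j_1}\pmod p .
\end{equation}
By compactness, $t_{i'}$ has no pole on the domain in the statement when $\rho$ is close to $1$. The first inequality now follows from \eqref{limit}. As $|\xi|=1$, this inequality and its analogue for $(i',i)$ give the last assertion.

Next we construct $\eps_i$ for $\rho=1$. Let $R=\OO(\mathfrak X_i^\ord)$, and let $R'$ be the ring of a finite \'etale cover over which an Igusa frame is defined modulo $p^w$. Lift the $y^{(i)}$-coordinate of this frame to $y^*\in T(R')$, and choose $b\in R'$ of trace $1$. For $|t_i|\leq1$, the frame $(z_i,y^*)$ lies in $\Ig_w\subset\mathcal N$. Hence $y^*/y^{(i)}$ takes values in $\Gamma_n$ on the pullback of $\mathcal N|_{V_i(1)}$ to $R'$, and we can put
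\[
\eps_i=k(y^{(i)})^{-1}\Tr_{R'/R}\bigl(b\,\kappa^0(y^*/y^{(i)})\bigr).
\]
This is a section of $\mathcal L^\kappa$, and \eqref{small} gives $|k(y^{(i)})\eps_i-1|\leq\theta$. In particular it is a generator.

Since $V_i(1)$ is a Weierstrass domain in $V_i(\rho)$, we may replace $\eps_i$ by a section over $V_i(\rho)\times\Omega$ that satisfies the same inequality above $V_i(1)\times\Omega$. By compactness it is a generator once $\rho$ is decreased. By \eqref{cong} we have $|\eps_{i'}/\eps_i-\xi^{j_1}|\leq\theta$ above $X(1)$, and \eqref{limit} gives the second inequality.
\end{proof}

Thus $V_i(\rho)$ is exactly the part of $V(\rho)$ above $X_i(\rho)$. Fix one $\rho_0>1$ for which the lemma holds, and define $V^\circ$ by the conditions $r<\rho_0$ and $|t_i|<1$. This set contains $Z_{w+1}$. It is open in $\Fl^\an$, because its trace on each member of a finite closed cover is open. For $1<\rho\leq\rho_0$, the open set $V^\circ\cap\{r<\rho\}$ is contained in $V(\rho)$, so $V(\rho)$ is a neighbourhood of $Z$.

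\subsection{Higher cohomology and projectivity}
Put $V=V(\rho)$. For an affinoid $\Omega'\to\Omega$, put
\[
M(\Omega')=H^0(V\times\Omega',\mathcal L^\kappa(-D)).
\]
We call a Banach module \emph{projective} if it is a direct summand of one that is orthonormalisable for an equivalent norm. This is property (Pr) of \cite[\S2]{Buz}. Continuous surjections onto projective modules split.

\begin{proposition}\label{proj}
Let $\rho$ be close to $1$. For every finite affinoid cover of $V$, the augmented \v Cech complex of $\mathcal L^\kappa(-D)$ on $V\times\Omega$ is a split exact complex of Banach $\OO(\Omega)$-modules. Hence $M(\Omega)$ is projective, and $M(\Omega')=M(\Omega)\widehat\otimes_{\OO(\Omega)}\OO(\Omega')$ for every $\Omega'\to\Omega$.
\end{proposition}

\begin{proof}
Let $(C^\bullet,\partial)$ be the alternating \v Cech complex for the cover $(V_i(\rho))$. Above $X_I(\rho)$, with $i=\min I$, expand a section as $\sum_ng_nt_i^n\eps_i$ and associate to it the sequence $(g_n\ell_i^{j_1+nm'})_n$. This identifies the terms of $C^\bullet$ with those of the complex
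\[
\widehat{\bigoplus_{n\geq0}}\ \check C^\bullet\bigl((X_i(\rho)),L^{j_1+nm'}(-D)\bigr)\,\widehat\otimes_F\,\OO(\Omega),
\]
whose differential we call $\partial_0$. By Lemma \ref{coord} and the ultrametric inequality,
\[
\|t_{i'}^n\eps_{i'}/\eps_i-\xi^{j_1+nm'}t_i^n\|_\rho\leq\theta_1\qquad\text{for all }n\geq0 .
\]
Hence $\|\partial-\partial_0\|\leq\theta_1$. The monomials form an orthogonal basis of $\OO(\Omega)$ and $m'>0$, so Lemma \ref{cech} applies to $\partial_0$ coefficient by coefficient. Its constant $n_0$ does not depend on $\rho$, so we can assume that $\lambda=\rho^{n_0}\theta_1<1$.

Let $\zeta$ be a $\partial$-cocycle of positive degree. Then $\partial_0\zeta$ is a $\partial_0$-cocycle of norm at most $\theta_1\|\zeta\|$, so $\partial_0\zeta=\partial_0\zeta'$ with $\|\zeta'\|\leq\lambda\|\zeta\|$. Next, $\zeta-\zeta'=\partial_0\psi$ with $\|\psi\|\leq\rho^{n_0}\|\zeta\|$. The $\partial$-cocycle
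\[
\zeta-\partial\psi=\zeta'+(\partial_0-\partial)\psi
\]
has norm at most $\lambda\|\zeta\|$. Iterating and summing, we find that $\zeta$ is a $\partial$-coboundary.

By Tate's acyclicity theorem, the augmented complex is then exact for every finite affinoid cover. Each \v Cech term is a finite sum of finite projective modules over algebras $\OO(V')\widehat\otimes_F\OO(\Omega)$ with $V'$ affinoid, so it is projective over $\OO(\Omega)$. The complex is bounded, and therefore splits, starting from its last term. A split exact complex stays exact after any base change.
\end{proof}

\subsection{Compactness of $U_p$}

\begin{proposition}\label{compact}
For $\rho$ close to $1$, the operator $U_p$ acts compactly on $M(\Omega)$. For every $\Omega'\to\Omega$, each element of the kernel or cokernel of $M(\Omega')\to S^\dagger(\Omega')$ is killed by a power of $U_p$.
\end{proposition}

\begin{proof}
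We have $U_p(V(1))\subset V^\circ$ by \eqref{contract}. Moreover $\pr_1^*\mathcal N=\pr_2^*\mathcal N$ near $\pr_1^{-1}V(1)$, by $(*)$ and the stability of $\Ig_w$. By compactness, both statements hold for $V=V(\rho)$ when $\rho$ is close to $1$. Lemma \ref{frob} then gives $U_p(V)\subset V^\circ\cap\{r<\rho\}$, which lies in the interior of $V$. So $U_p$ acts on $M(\Omega')$.

The image under $U_p$ of a point of $V$ is a finite subset of the interior of $V$. Such a set has affinoid neighbourhoods $W'\subset W\subset V$ with $W'$ relatively compact in $W$. Hence $V$ has a finite affinoid cover $(V_\alpha)$ with $U_p(V_\alpha)\subset W'_\alpha\Subset W_\alpha\subset V$. The map $f\mapsto(U_pf)|_{V_\alpha}$ factors through restriction from $W_\alpha\times\Omega$ to $W'_\alpha\times\Omega$, so it is compact. By Proposition \ref{proj}, $M(\Omega)$ is a direct summand of the product of the spaces of sections over the $V_\alpha\times\Omega$. So $U_p$ is compact.

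The compact sets $U_p^n(V)$ decrease, and their intersection $V_\infty$ satisfies $U_p(V_\infty)=V_\infty$. By Lemma \ref{frob} it is contained in $V(1)=Z_w$, and then by \eqref{contract} in $Z$. So every neighbourhood of $Z$ contains $U_p^n(V)$ for large $n$. If $f$ is defined near $Z$, then $U_p^nf$ is thus defined on $V$ for large $n$. If $f$ vanishes near $Z$, then $U_p^nf$ vanishes on $V$ for large $n$.
\end{proof}

\subsection{The eigenvariety}
We recall the spectral theory that we need (\cite[Part A]{Col}, \cite[\S\S3--5]{Buz}, \cite[\S6]{Che}, \cite[\S4]{Han}). Let $U$ be a compact operator on a projective Banach module $M$ over a polydisc $\Omega$. Let $\mathcal S\subset\Omega\times\mathbb A^1$ be the zero locus of the Fredholm series $\det(1-YU)$. For a connected open affinoid $\Omega'\subset\Omega$ and $s\in\QQ$, call $(\Omega',s)$ a \emph{slope datum} if $\mathcal S\cap(\Omega'\times\{|Y|\leq p^s\})$ is finite flat over $\Omega'$.

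\begin{itemize}
\item[(S1)] These affinoids form an admissible cover of $\mathcal S$. Given $s$, every small enough polydisc about a point of $\Omega(F)$ gives a slope datum. For each slope datum, the Fredholm series determines a monic polynomial $Q$ over $\OO(\Omega')$ with invertible constant term, such that $\Ker Q(U)$ is a finite projective direct summand of $M\widehat\otimes\OO(\Omega')$. The projector $\Pi$ onto it is a limit of polynomials in $U$. At each point of $\Omega'$, it specialises to the projector onto the generalised eigenspaces of slope at most $s$.
\item[(S2)] Suppose that a commutative algebra $\mathcal H\ni U$ acts on direct summands $M_{\Omega',s}$ of these finite modules, compatibly with change of slope datum. Then the spectra of the images of $\mathcal H\otimes\OO(\Omega')$ in $\End(M_{\Omega',s})$ glue to a rigid space $\mathcal E_\Omega$, equidimensional of dimension $\dim\Omega$. Its points over a weight correspond bijectively to the eigensystems in the fibres of the $M_{\Omega',s}$ at that weight. Each irreducible component of a chart is finite and surjective over $\Omega'$. Each irreducible component of $\mathcal E_\Omega$ has Zariski open image in $\Omega$.
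\end{itemize}

\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
By Propositions \ref{proj} and \ref{compact}, (S1) applies to $U_p$ on $M(\Omega)$. On the kernel of $Q(U_p)$ in any module, $U_p$ has an inverse which is a polynomial in $U_p$. So Proposition \ref{compact} shows that the kernel of $Q(U_p)$ in $M(\Omega')$ maps isomorphically onto its kernel in $S^\dagger(\Omega')$. Call the latter $S^{\leq s}(\Omega')$. It is stable under $\mathcal H$ and $K_J$, although $V$ need not be.

By Proposition \ref{proj}, the fibre of $M(\Omega)$ at any weight $\kappa$ is $M(\kappa)$. By Proposition \ref{compact}, this space has the same finite slope part as $S^\dagger(\kappa)$. So the fibre of $S^{\leq s}(\Omega')$ at $\kappa$ is the whole part $S^{\leq s}(\kappa)$ of slope at most $s$ in $S^\dagger(\kappa)$. It also follows that the Fredholm series is independent of $V$, since it is determined by its values at points.

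Apply (S2) to the modules $\Hom_{K_J}(J,S^{\leq s}(\Omega'))$. As $K_J/K$ is finite, they are direct summands of the slope submodules of $M(\Omega)\otimes J^\vee$. They are defined in terms of $S^\dagger$ alone, so the spaces $\mathcal E_\Omega$ glue as $\Omega$ runs through the standard polydiscs. This gives $\mathcal E$, the locally finite map to $\mathcal W$ and the homomorphism $\mathcal H\to\OO(\mathcal E)$. Assertions (1) and (2) follow from (S2) and Section \ref{s:weight}.
\end{proof}

\section{Classical points}\label{s:class}

Fix a slope datum $(\Omega',s)$ with $\Omega'$ a polydisc. In this section $k$ denotes any element of $\ZZ^3\cap\Omega'$ with $k_1-k_2>\max(s+2,0)$. We first show that forms of slope at most $s$ are polynomial in $z$. This is the usual estimate for classicality at the level of sheaves, as in \cite{AIP}.

\begin{lemma}\label{poly}
Every element of $S^{\leq s}(k)$ is a section of $\omega^k(-D)$ over $X(\rho')$, for some $\rho'>1$.
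\end{lemma}

\begin{proof}
Put $d=k_1-k_2$ and let $f\in M(k)$. At a $\Qb$-point $x$ of $X(1)\setminus D$, write $f=k(y)^{-1}f_x(z)$ in an adapted basis. Consider the distance from $f_x$ to the polynomials of degree at most $d$, for the supremum norm on $|z|\leq|p|^w$. This is the distance from $f$ to the fibre $\omega^k_x$ for the supremum norm on the fibre of $\Ig_w$, so it does not depend on the basis. Its supremum over $x$ is a finite seminorm $\|f\|'$.

Substituting $pz$ for $z$ multiplies the distance by at most $p^{-d-1}$. Lemma \ref{formula} and the factor $p^{-3}$ in $U_p$ give
\[
\|U_pf\|'\leq p^{2-d}\|f\|' .
\]
The eigenvalues of $U_p$ on the finite-dimensional space $S^{\leq s}(k)$ have absolute value at least $p^{-s}>p^{2-d}$. So the seminorm vanishes on this space.

For $f\in S^{\leq s}(k)$, the coefficients of degree greater than $d$ in the $z_i$-expansion of $k(y^{(i)})f$ therefore vanish on $X_i(1)$. They then vanish on each connected component of the smooth affinoid $X_i(\rho)$ that meets $X_i(1)$. By compactness, these components cover $X_i(\rho')$ for $\rho'$ close to $1$.
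\end{proof}

\begin{proposition}\label{class}
For all large $i$, every overconvergent locally analytic cusp form of weight $k+(0,0,mp^i)$ and slope at most $s$ is classical.
\end{proposition}

\begin{proof}
By Proposition \ref{compact}, the projector $\Pi$ extends to $S^\dagger(\Delta)$ for every affinoid $\Delta\to\Omega'$, by the formula $\Pi f=U_p^{-n}\Pi U_p^nf$ for large $n$. This extension commutes with specialisation. It preserves classical forms, because those of a given weight form a finite-dimensional $U_p$-stable subspace of the fibre of $M$.

By Lemma \ref{poly}, the map $\Pi:H^0(X(\rho'),\omega^k(-D))\to S^{\leq s}(k)$ is surjective for $\rho'$ close to $1$. It is continuous, since by Lemma \ref{frob} a fixed power of $U_p$ maps its source continuously to $M(k)$. By \eqref{dense}, there are an integer $n$ and classical cusp forms $b_1,\dots,b_\nu$ of weight $k+(0,0,mn)$ such that the $\Pi(b_j/a^n)$ form a basis of $S^{\leq s}(k)$.

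Let $\Delta$ be a closed disc about $0$ with coordinate $\sigma$, small enough that $\sigma\mapsto k\cdot\exp(\sigma\log y_3^m)$ maps it into $\Omega'$. By \eqref{aone}, the function $a^\sigma=\exp(\sigma\log a)$ is analytic on $\mathcal N\times\Delta$ for a small enough torsor $\mathcal N$, and it agrees with the usual power when $\sigma$ is an integer. Hence $a^\sigma b_j/a^n\in S^\dagger(\Delta)$. The $\nu$ elements
\[
\Pi(a^\sigma b_j/a^n)\in S^{\leq s}(\Omega')\otimes_{\OO(\Omega')}\OO(\Delta)
\]
lie in a projective module of rank $\nu$ and form a basis at $\sigma=0$. They therefore form a basis at all but finitely many points of $\Delta$. At $\sigma=p^i\geq n$ they specialise to the forms $\Pi(a^{p^i-n}b_j)$, which are classical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Let $\mathcal Z$ be the set of points of $\mathcal E$ whose weight is some $k'\in\ZZ^3$ with $k_1'\geq k_2'$, and whose eigensystem occurs in $\Hom_{K_J}(J,S_{k'})$. It suffices to show that $\mathcal Z$ is Zariski dense in each irreducible component $\mathcal C$ of each $\mathcal E_\Omega$.

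The image of $\mathcal C$ in $\Omega$ is Zariski open, so $\mathcal C$ has a point of weight in $\ZZ^3$. Choose a chart around this point, given by a slope datum $(\Omega',s)$ with $\Omega'$ a polydisc. Consider the weights in $\ZZ^3\cap\Omega'$ for which all forms of slope at most $s$ are classical. By Proposition \ref{class}, they accumulate at every $k\in\ZZ^3\cap\Omega'$ with $k_1-k_2$ large. By Section \ref{s:weight}, they are therefore Zariski dense in $\Omega'$.

The points of the chart above these weights belong to $\mathcal Z$. Each irreducible component of the chart is finite and surjective over $\Omega'$, so these points are Zariski dense in it. One such component lies in $\mathcal C$ and has the same dimension. Hence $\mathcal Z$ is Zariski dense in $\mathcal C$.
\end{proof}

\appendix

\section{Comparison with Hernandez's sheaves}\label{app}

We check that Definition \ref{defS} gives the spaces defined in \cite[\S\S6, 7]{He1}. There, forms are equivariant functions on a domain $\mathcal{IW}^{0,+}_w\subset\mathcal T^\an$, which lies above the locus where the Hasse invariant has valuation at most $v$. It is a torsor under $\Gamma\cdot\{|y_i-1|\leq|p|^w\}$ over a disc bundle $\mathcal{IW}^0_w\subset\Fl^\an$. One then takes the limit as $v\to0$ and $w\to\infty$.

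After pullback to a finite cover of the base, and to the members of a finite affinoid cover of that, $\mathcal{IW}^{0,+}_w$ is defined by $|z|\leq|p|^w$ and $y\in\Gamma$ modulo $p^w$. The coordinates are those of a basis lifting the Hodge--Tate images of a polarised trivialisation of the dual canonical subgroups. The upper bound on $w$ in \cite{He1} is strict, so this basis can be chosen to lift them modulo $p^{w'}$ for some $w'>w$.

On $X(1)$ the canonical filtration is $A^\mu[p^n]\subset\widehat A[p^n]$. By functoriality, the Hodge--Tate maps of its graded pieces are those of the constant groups $\mu_{p^\infty}\otimes\OO$ and $\LT$. So the frames that they define are the translates of the Igusa frames by one constant $g_0\in T(\CC_p)$. As $w'>w$, the set $\Ig\cdot g_0$ satisfies the inequalities defining $\mathcal{IW}^{0,+}_w$ strictly. Being a neighbourhood can be tested on a finite closed cover and after a finite surjective map. Hence $\mathcal{IW}^{0,+}_w$ is a neighbourhood of $\Ig\cdot g_0$, and $\mathcal{IW}^0_w$ is a neighbourhood of $Z$.

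The $\mathcal{IW}^0_w$ shrink to $Z$, so by compactness they form a basis of its neighbourhoods. For $w>n$, the torsor $\mathcal{IW}^{0,+}_w\cdot g_0^{-1}\Gamma_n$ agrees with $\mathcal N$ near $Z$, by $(*)$. Translation by $g_0$ therefore identifies the two spaces of cusp forms over $\CC_p$. It commutes with the Hecke operators, normalised as in Remark \ref{norm}, because the correspondences are $T$-equivariant. Extension of scalars to $\CC_p$ does not change the finite slope eigensystems.

The only remaining difference is one of labels. In \cite{He1} a form is indexed by the inverse of our character, so that $\omega^k$ appears in weight $(-k_2,-k_1,-k_3)$. We have indexed forms so that it appears in weight $k$, as in the statement of Theorem \ref{main}.

\end{document}
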